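\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsthm,amsmath,booktabs}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ber}{\mathrm{Ber}}
\newcommand{\RR}{\textup{\texttt{RoundRobin}}}

\title{How Many Goods Must Be Hidden?\\ An Exact Law for Random Fair Division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An allocation of $m$ indivisible goods to $n$ agents is envy-free up to $k$ hidden goods (HEF-$k$) if concealing some $k$ goods from everyone but their owners removes all envy. The least feasible $k$ is NP-hard to compute, and its asymptotic behavior was left open when the notion was introduced. We determine it exactly for values drawn i.i.d.\ from any bounded distribution. If $m/n\to\alpha>2$, and $\alpha$ avoids a countable exceptional set, then with high probability the optimum is $(m\bmod n)-t$ for an explicit constant $t$. A polynomial-time algorithm attains it. Thus a linear number of goods must be hidden, in contrast to experiments on small instances. For uniform and binary values, we show that this persists up to a sharp threshold in $m/n$. We also prove that round-robin has vanishing normalized regret, and we determine how much hiding saves over discarding goods.
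\end{abstract}

\section{Introduction}

An allocation is \emph{envy-free} if every agent likes its own bundle at least as much as any other. Indivisible goods often rule this out, and the usual remedy is to forgive envy that disappears when one good is removed \citep{LMMS04,B11}. \citet{HSV+19} proposed to count the removals over the whole allocation. In their model, owners may \emph{hide} goods from the other agents, and an instance is measured by the least number $\kappa$ of hidden goods that leaves nobody envious.

They showed that $\kappa\le n-1$ for $n$ agents with additive valuations, and that computing $\kappa$ is NP-hard. Their experiments were more encouraging. On random binary instances with at most ten agents, about three hidden goods were enough, and round-robin was close to optimal. They closed with two questions: how does hiding behave asymptotically, and how does it relate to relaxations such as discarding goods? We answer the first question, and the second for discarding, in the standard random model.

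Write the number of goods as $m=qn+r$ with $0\le r<n$. The obvious plan gives every agent $q$ visible goods and hides the other $r$. The following instance, with $q=1$ and $r=2$, shows how to do better.

\begin{center}
\small
\begin{tabular}{c|cccccc}
 & $g_1$ & $g_2$ & $g_3$ & $g_4$ & $g_5$ & $g_6$\\ \hline
$a_1$ & \fbox{1} & \fbox{1} & 1 & 1 & 1 & 0\\
$a_2$ & 1 & 1 & \fbox{1} & \fbox{1} & 0 & 1\\
$a_3$ & 1 & 0 & 1 & 1 & \fbox{1} & 1\\
$a_4$ & 0 & 1 & 1 & 1 & 1 & \fbox{1}
\end{tabular}
\end{center}

In the boxed allocation it suffices to hide $g_4$. Agent $a_1$ can display two goods because the only other agent who wants both, $a_2$, is compensated by a hidden good. We prove that this device accounts for all the savings available in a large random instance, and that it can be used only a bounded number of times.

\subsection*{Large Instances Require Many Hidden Goods.}

Table~\ref{tab:values} lists some consequences of our main theorem. Each value holds exactly, with probability tending to one. The first three rows use the distribution from the experiments of \citet{HSV+19}, so the small values observed there do not persist as $n$ grows.

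\begin{table}[h]
\centering
\small
\begin{tabular}{lccc}
\toprule
Distribution & Goods $m$ & Goods that must be hidden & Goods that must be discarded\\
\midrule
$\Ber(0.7)$ & $1.5n$ & $0.5n-1$ & $0.5n$\\
$\Ber(0.7)$ & $1.9n$ & $0.9n-3$ & $0.9n$\\
$\Ber(0.7)$ & $2.5n$ & $0.5n-1$ & $0.5n$\\
Uniform on $[0,1]$ & $2.5n$ & $0.5n-3$ & $0.5n$\\
Uniform on $[0,1]$ & $3.5n$ & $0.5n-16$ & $0.5n$\\
\bottomrule
\end{tabular}
\caption{Optimal values for large $n$ (Theorems~\ref{thm:exact} and~\ref{thm:discard}, Proposition~\ref{prop:explicit}).}
\label{tab:values}
\end{table}

\paragraph{Our Contributions}
\begin{itemize}
\item We find the \emph{exact value} of $\kappa$ when $m/n$ tends to a constant above $2$, apart from a countable set of constants (Theorem~\ref{thm:exact}). The distribution is only assumed to be bounded. The proof gives a polynomial-time algorithm that is exactly optimal with high probability.
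\item We locate a \emph{phase transition} for growing $m/n$ (Theorem~\ref{thm:transition}). Below it, $\kappa/n$ follows the fractional part of $m/n$, and above it, $\kappa/n$ vanishes. It occurs at $m/n\sim\ln n/\ln\ln n$ for densities bounded above and below, and at $m/n\sim\ln n/\ln(1/\theta)$ for $\Ber(\theta)$.
\item We compare the optimum with two \emph{alternatives}. Round-robin is within $o(n)$ of it, and within a constant for binary values (Theorem~\ref{thm:rr}). Discarding costs exactly $t$ more goods than hiding when $m/n>2$, but for smaller $m/n$ it can require discarding every good (Theorem~\ref{thm:discard}).
\end{itemize}

These are average-case results. They do not settle any of the worst-case problems about envy-freeness and its relaxations. Section~\ref{sec:future} lists the parameter ranges that remain open.

\section{Related Work}

Earlier work on random instances asks whether an envy-free allocation exists, that is, whether $\kappa=0$. \citet{DGK+14} showed that one exists with high probability when $m=\Omega(n\log n)$. The closest work to ours is that of \citet{MS20}, who discovered the role of divisibility. They proved existence when $n$ divides $m$ and $m\ge2n$. They also proved non-existence up to $m=\Theta(n\log n/\log\log n)$ when $m$ is not nearly divisible by $n$. \citet{MS21} then showed that round-robin is envy-free once $m$ exceeds a large multiple of $n\log n/\log\log n$.

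The non-existence results give $\kappa\ge1$, whereas we determine $\kappa$. We borrow two ideas from these papers. One is that agents with few goods must envy some larger bundle \citep{MS20}. The other is the conditional distribution of values after a sequence of picks \citep{MS21}. The new steps are a counting bound on the visible bundles and a construction that meets it exactly.

Among other relaxations, \citet{W26} studies the money needed to remove envy in random instances with $m=qn+r$. Discarding goods has been studied in the worst case by \citet{CGH19} and \citet{CKM+20}. \citet{PSV22} consider hidden goods when envy is restricted to the edges of a graph.

\section{Preliminaries}

\paragraph{Problem instance}
There are $n$ agents and $m\ge n$ goods. Agent $i$ has value $v_{i,g}\in[0,1]$ for good $g$, and $v_i(G)=\sum_{g\in G}v_{i,g}$. An \emph{allocation} $A=(A_1,\dots,A_n)$ partitions the goods. Throughout, $q=\lfloor m/n\rfloor$ and $r=m-qn$.

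\begin{definition}[\textbf{Hidden goods}; \citealp{HSV+19}]
An allocation $A$ is \emph{HEF with respect to} a set $S$ if $v_i(A_i)\ge v_i(A_j\setminus S)$ for all agents $i,j$. We call $A_j\setminus S$ the \emph{visible bundle} of $j$. The least $|S|$ over all such pairs $(A,S)$ is denoted by $\kappa$. The \emph{regret} of $A$ is the least $|S|$ that works for $A$, minus $\kappa$.
\end{definition}

\paragraph{Random instances}
The values $v_{i,g}$ are independent draws from a fixed distribution $\D$ on $[0,1]$ whose support has maximum $1$. After scaling, this covers every bounded distribution on the nonnegative reals that is not identically zero. An event holds \emph{with high probability} (w.h.p.) if its probability tends to $1$ as $n\to\infty$.

We write $X$ for one draw and $\Sigma_k$ for a sum of $k$ independent draws. Let
\[
p_q=\Pr[\Sigma_{q+1}>q],
\]
which is positive for every $q\ge0$. We say that $\D$ has a \emph{top atom} if $\Pr[X=1]>0$. We call $\D$ \emph{smooth} if it has a density lying between two positive constants $c_0$ and $c_1$ on $[0,1]$. We call it \emph{binary} if $\D=\Ber(\theta)$ with $0<\theta<1$.

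\begin{definition}[\textbf{Need}]
Set $\nu(0)=0$. For $x>0$, set $\nu(x)=\lceil x\rceil$ if $\D$ has a top atom, and $\nu(x)=\lfloor x\rfloor+1$ otherwise.
\end{definition}

Almost surely, every bundle worth at least $x$ to some agent contains at least $\nu(x)$ goods.

\begin{definition}[\textbf{Profiles and thresholds}]
Fix $q\ge1$. A \emph{profile} is a list $e=(e_1,\dots,e_k)$ of positive integers, and its \emph{weight} is $\sum_je_j$. Let $Z_e$ be the maximum of $k$ independent variables distributed as $\Sigma_{q+e_1},\dots,\Sigma_{q+e_k}$, with $Z_e=0$ if $k=0$. Define
\[
\Psi(e)=\E\big[\max\{q,\nu(Z_e)\}\big],\qquad
\psi(w)=\min\{\Psi(e): e\text{ has weight }w\}.
\]
\end{definition}

Informally, $\psi(w)$ is the number of goods per agent needed when the visible bundles exceed size $q$ by a total of $w$.

\begin{remark}\label{rem:psi}
We have $\psi(0)=q$. The function $\psi$ is nondecreasing, since lowering an entry of $e$, or deleting an entry equal to $1$, stochastically lowers $Z_e$. A set of $q+e_j$ goods contains $\lceil e_j/(q+1)\rceil$ disjoint sets of $q+1$ goods. Hence $\psi(w)\ge q+1-(1-p_q)^{w/(q+1)}$. So for all but countably many $\alpha\in(q,q+1)$, there is a unique integer $t(\alpha)\ge0$ with
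\[
\psi(t(\alpha))<\alpha<\psi(t(\alpha)+1).
\]
We call these values of $\alpha$ \emph{regular}.
\end{remark}

We use two published results, neither of which is needed for Theorem~\ref{thm:exact}.

\begin{prop}[\citealp{MS20}]\label{prop:divisible}
If $\D$ is smooth and $m=qn$ with $2\le q\le(\ln n)^2$, then w.h.p.\ an envy-free allocation exists.
\end{prop}

The same holds for binary $\D$ and $1\le q\le(\ln n)^2$. Split the goods into $q$ blocks of size $n$. With probability $1-e^{-\Omega(n)}$, a given block has a perfect matching of agents to goods of value $1$. In either case, applying the result to the first $qn$ goods and hiding the rest shows that w.h.p.
\begin{equation}\label{eq:trivial}
\kappa\le r.
\end{equation}

\begin{prop}[\citealp{MS21}]\label{prop:house}
Suppose that the agents rank the goods independently and uniformly at random, and that $m/n\le e-\eps$ for a constant $\eps>0$. Then w.h.p.\ there is no envy-free way to give each agent exactly one good and discard the rest.
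\end{prop}

\subsection{Picking Sequences}

Write $v_{i,g}=Q(U_{i,g})$, where $Q$ is the quantile function of $\D$ and the $U_{i,g}$ are independent and uniform on $[0,1]$. Then $Q$ is nondecreasing, and $Q(u)\to1$ as $u\to1$. In a \emph{picking sequence}, agents take turns in a prescribed order, and agent $i$ takes the remaining good of a given pool with the largest $U_{i,g}$. This is a favorite good, with ties broken at random. The algorithm \RR{} uses the order $1,\dots,n,1,\dots,n,\dots$

The next two lemmas are proved in the appendix.

\begin{lemma}\label{lem:pick}
Consider a picking sequence whose order is independent of the values of the pool. Suppose that each agent picks at least once and at most $d$ times, and that at least $s$ goods remain before every pick. Let $u_i$ be the $U$-value of the last pick of agent $i$.
\begin{enumerate}
\item[(a)] For every $x>0$, $\Pr[u_i<1-x]\le d\,e^{-xs/d}$.
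\item[(b)] Condition on the picks and their $U$-values. The variables $U_{i,g}$, for pool goods $g$ not picked by $i$, are independent, and each is stochastically dominated by the uniform distribution on $[0,1]$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:equal}
In Lemma~\ref{lem:pick}, let $q$ and $d$ be constants, let $s=\Omega(n)$, and let every agent pick at least $q$ times. Let $P_j$ consist of the first $q$ picks of agent $j$. If $q\ge2$ or $\D$ has a top atom, then the expected number of pairs $(i,j)$ with $v_i(P_j)>v_i(P_i)$ is $o(n)$. With a top atom, w.h.p.\ there is no such pair.
\end{lemma}

\section{Theoretical Results}

\begin{theorem}[\textbf{Exact number of hidden goods}]\label{thm:exact}
Let $m/n\to\alpha$, where $\alpha$ is regular. Suppose that $\alpha>2$, or that $\alpha>1$ and $\D$ has a top atom. Then w.h.p.
\[
\kappa=(m\bmod n)-t(\alpha).
\]
Moreover, a polynomial-time algorithm w.h.p.\ finds an allocation and a hidden set of this size.
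\end{theorem}

We start with the lower bound. An agent who envies nobody must own enough goods to match the best visible bundle. A constant number of visible goods already witness this requirement for most agents, so a union bound covers all allocations at once.

\begin{lemma}\label{lem:lower}
Let $m/n\to\alpha\in(q,q+1)$ with $q\ge1$, and let $w$ satisfy $\alpha<\psi(w)$. For every $\D$, w.h.p.\ $\kappa>r-w$.
\end{lemma}

\begin{proof}
Let $\gamma=\psi(w)-\alpha$, and fix an integer $K$ with $q(1-p_{q-1})^K\le\gamma/2$. A \emph{witness} consists of
\begin{itemize}
\item disjoint sets $W_1,\dots,W_k$ of sizes $q+e_1,\dots,q+e_k$, for a profile $e$ of weight $w$, and
\item disjoint sets $T_1,\dots,T_K$ of size $q$, which may intersect the sets $W_j$.
\end{itemize}
Given a witness, let $B_i$ be the event that $v_i(T_\ell)\le q-1$ for all $\ell$, and put
\[
Y_i=\max\Big\{q,\ \nu\big(\max_jv_i(W_j)\big)\Big\}-q\cdot\mathbf 1[B_i].
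\]
The $Y_i$ are independent and bounded by a constant, and
\[
\E[Y_i]=\Psi(e)-q(1-p_{q-1})^K\ge\alpha+\gamma/2 .
\]
By Hoeffding's inequality, $\sum_iY_i\le m$ has probability $e^{-\Omega(n)}$. There are only $m^{O(1)}$ witnesses, so w.h.p.\ every witness has $\sum_iY_i>m$.

Now suppose that $A$ is HEF with respect to $S$ and that $|S|\le r-w$. The visible bundles $V_j=A_j\setminus S$ then satisfy $\sum_j|V_j|\ge qn+w$. In particular $\sum_j\max\{0,|V_j|-q\}\ge w$, so we can choose sets $W_j$ inside visible bundles. Also,
\[
\sum_j\Big\lfloor\frac{|V_j|}{q}\Big\rfloor\ge\frac{qn-(q-1)n}{q}=\frac nq\ge K
\]
for large $n$, so we can choose sets $T_\ell$ inside visible bundles too.

Each agent values its own bundle at least as much as each set of this witness. Hence $|A_i|\ge\nu(\max_jv_i(W_j))$, and also $|A_i|\ge q$ unless $B_i$ holds. In both cases $|A_i|\ge Y_i$. Summing gives $m\ge\sum_iY_i$, a contradiction.
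\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $t=t(\alpha)$. Lemma~\ref{lem:lower} with $w=t+1$ gives $\kappa\ge r-t$. For the converse, fix a profile $e=(e_1,\dots,e_k)$ of weight $t$ with $\gamma:=\alpha-\Psi(e)>0$. Without looking at the values, split the goods into
\begin{itemize}
\item sets $W_1,\dots,W_k$ of sizes $q+e_1,\dots,q+e_k$,
\item a \emph{reserve} of $\lfloor\gamma n/4\rfloor$ goods, and
\item a \emph{pool} containing the rest.
\end{itemize}
The algorithm has four steps.
\begin{enumerate}
\item For $j\le k$, give $W_j$ to agent $j$. For every agent $i$, put $x_i=\max_jv_i(W_j)$, with $x_i=0$ if $k=0$, and $d_i=\max\{q,\nu(x_i)\}$.
\item In turn, each agent $i$ picks $d_i$ goods from the pool. The visible bundle of agent $j$ is $W_j$ if $j\le k$, and its first $q$ picks $P_j$ otherwise.
\item Each agent who prefers some visible bundle to its own bundle receives $2(q+t)$ goods from the reserve, each worth at least $1/2$ to that agent.
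\item Give all remaining goods to agent $1$. Hide every good outside the visible bundles of Step~2.
\end{enumerate}
Exactly $qn+t$ goods are visible, so $r-t$ are hidden. No visible bundle is worth more than $q+t$, so nobody is envious after Step~3. It remains to show that Steps~2 and~3 can be carried out w.h.p.

\emph{Step 2.} The $d_i$ are independent, are at most $q+t$, and have mean $\Psi(e)$. So w.h.p.\ $\sum_id_i\le(\alpha-7\gamma/8)n$. For large $n$ we have $m\ge(\alpha-\gamma/8)n$, and then at least $\gamma n/4$ goods remain in the pool throughout. The $d_i$ depend only on the values of the sets $W_j$. We may therefore condition on these values and apply Lemmas~\ref{lem:pick} and~\ref{lem:equal}.

\emph{Step 3.} We claim that w.h.p.\ only $o(n)$ agents are envious after Step~2. By Markov's inequality, it suffices to bound their expected number. Lemma~\ref{lem:equal} handles the agents who envy some $P_j$.

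Agent $i$ has value at least $d_iQ(u_i)$, so it envies some $W_j$ only if $x_i/d_i>Q(u_i)$. If $\D$ has a top atom, then $x_i/d_i\le1$, and Lemma~\ref{lem:pick}(a) gives $Q(u_i)=1$ with probability $1-e^{-\Omega(n)}$. Otherwise $x_i/d_i<1$, the law of this ratio does not depend on $n$ or $i$, and Lemma~\ref{lem:pick}(a) gives $Q(u_i)\to1$ in probability, uniformly in $i$. In both cases agent $i$ envies some $W_j$ with probability $o(1)$. This proves the claim.

Finally, $\Pr[X\ge1/2]>0$. By Hoeffding's inequality and a union bound, w.h.p.\ every agent values $\Omega(n)$ reserve goods at $1/2$ or more. Step~3 uses only $o(n)$ goods in total, so it can be done greedily.
\end{proof}

For the two most common distributions, the profile $(1,\dots,1)$ is optimal and $t(\alpha)$ has a closed form. The proof, given in the appendix, uses log-concavity.

\begin{prop}\label{prop:explicit}
If $\D$ is uniform on $[0,1]$ or binary, then $\psi(w)=q+1-(1-p_q)^w$. Hence, for regular $\alpha$,
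\[
t(\alpha)=\left\lfloor\frac{\ln(q+1-\alpha)}{\ln(1-p_q)}\right\rfloor .
\]
Here $p_q=1/(q+1)!$ for the uniform distribution and $p_q=\theta^{q+1}$ for $\Ber(\theta)$.
\end{prop}

The saving $t$ grows roughly like $1/p_q$, which suggests that hiding becomes cheap when $1/p_q$ reaches $n$. Our next result confirms this. Define
\[
L=\frac{\ln n}{\ln\ln n}\ \text{ for smooth }\D,\qquad L=\frac{\ln n}{\ln(1/\theta)}\ \text{ for }\D=\Ber(\theta).
\]

\begin{theorem}[\textbf{Phase transition}]\label{thm:transition}
Let $\D$ be smooth or binary, fix $\eps\in(0,1)$, and let $2\le q\le(\ln n)^2$.
\begin{enumerate}
\item[(i)] If $q\le(1-\eps)L$ and $r\le n-n^{1-\eps/4}$, then w.h.p.\ $r-n^{1-\eps/4}\le\kappa\le r$.
\item[(ii)] If $q\ge(1+\eps)L$, then w.h.p.\ $\kappa\le3n^{1-\eps/4}$.
\end{enumerate}
\end{theorem}

We need a first-moment estimate. Let
\[
k^*=\left\lceil\frac{4\ln n}{p_q}\right\rceil,\qquad w^*=\left\lceil\frac{2(q+1)\ln m}{p_q}\right\rceil .
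\]

\begin{lemma}\label{lem:rich}
Suppose that $n-r\ge(q+1)w^*$. With probability at least $1-1/n$, the following holds for every allocation $A$ of all or some of the goods, and for all disjoint sets $T_1,\dots,T_{k^*}$ of $q+1$ goods: there are $i$ and $\ell$ with $v_i(T_\ell)>v_i(A_i)$.
\end{lemma}

\begin{proof}
At most $m/(q+1)=n-(n-r)/(q+1)$ agents own more than $q$ goods. So at least $w^*$ agents have value at most $q$. If the conclusion fails, each of them values each $T_\ell$ at $q$ or less. For fixed sets and $w^*$ fixed agents, this has probability
\[
(1-p_q)^{k^*w^*}\le e^{-p_qk^*w^*/2}\cdot e^{-p_qk^*w^*/2}\le m^{-(q+1)k^*}n^{-2w^*}.
\]
There are at most $m^{(q+1)k^*}n^{w^*}$ choices of sets and agents, and a union bound completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transition}]
For smooth $\D$, the variable $1-X$ also has density in $[c_0,c_1]$. The volume formula for a simplex gives
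\begin{equation}\label{eq:simplex}
p_q\ge\frac{c_0^{q+1}}{(q+1)!},\qquad \Pr[\Sigma_{q+1}>q-1]\le\frac{(2c_1)^{q+1}}{(q+1)!}.
\end{equation}

(i) The upper bound is \eqref{eq:trivial}. By \eqref{eq:simplex}, or by $p_q=\theta^{q+1}$, we have $p_q\ge n^{-1+\eps/2}$ for large $n$. Hence $(q+1)k^*$ and $(q+1)w^*$ are at most $n^{1-\eps/4}$, and Lemma~\ref{lem:rich} applies. If at most $r-(q+1)k^*$ goods are hidden, the visible bundles exceed size $q$ by a total of at least $(q+1)k^*$. As in Remark~\ref{rem:psi}, they then contain $k^*$ disjoint sets of $q+1$ goods, each within one bundle. By Lemma~\ref{lem:rich}, some agent is envious.

(ii) Let $s=\lceil n^{1-\eps/4}\rceil$. If $r\le s$, use \eqref{eq:trivial}. Otherwise run \RR{} until $s$ goods remain, so that each agent $j$ has a bundle $A_j$ of $q$ or $q+1$ goods.

Apply Lemma~\ref{lem:pick}(a) with $d=q+1$ and $x=3(q+1)(\ln n)/s=o(1/q)$. W.h.p.\ all picks have $U$-value at least $1-x$. Then each agent has value at least $b$, where $b=q$ in the binary case and $b=q-1$ in the smooth case. The latter uses $Q(1-x)\ge1-x/c_0$.

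For $i\ne j$ and large $n$, Lemma~\ref{lem:pick}(b) gives
\[
\Pr[v_i(A_j)>b]\le\Pr[\Sigma_{q+1}>b]\le n^{-1-\eps/2},
\]
where the last step uses \eqref{eq:simplex} or $p_q=\theta^{q+1}$. By Markov's inequality, w.h.p.\ at most $n^{1-\eps/3}$ bundles are envied. Hide these bundles entirely. Give the $s$ remaining goods to any agent and hide them too. In total we hide at most $(q+1)n^{1-\eps/3}+s\le3n^{1-\eps/4}$ goods.
\end{proof}

\section{Comparison with Round-Robin and Discarding}

\citet{HSV+19} evaluate an algorithm by its regret divided by $n-1$, and report small values for \RR{}. Unlike the small values of $\kappa$, this observation does hold asymptotically.

\begin{theorem}[\textbf{Regret of round-robin}]\label{thm:rr}
Let $m/n\to\alpha\notin\mathbb Z$. If $\alpha>2$, then w.h.p.\ \RR{} has regret $o(n)$. If $\alpha>1$ and $\D$ has a top atom, then w.h.p.\ its regret is $O(1)$, and it is at most $t(\alpha)$ when $\alpha$ is regular.
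\end{theorem}

\begin{proof}
During the first $q$ rounds, at least $r=\Omega(n)$ goods remain, so Lemma~\ref{lem:equal} applies to these rounds. Hide the last $r$ picks, and also every $P_j$ such that $v_i(P_j)>v_i(P_i)$ for some $i$. This removes all envy. W.h.p.\ it hides $r+o(n)$ goods, and exactly $r$ goods if $\D$ has a top atom. By Remark~\ref{rem:psi} and Lemma~\ref{lem:lower}, w.h.p.\ $\kappa\ge r-O(1)$, and $\kappa\ge r-t(\alpha)$ for regular $\alpha$.
\end{proof}

Let $\delta$ be the least number of goods that must be discarded so that the rest admit an envy-free allocation. Discarded goods could instead be hidden, so $\kappa\le\delta$. The difference is that a hidden good still benefits its owner.

\begin{theorem}[\textbf{Hiding versus discarding}]\label{thm:discard}
Let $m/n\to\alpha\notin\mathbb Z$.
\begin{enumerate}
\item[(i)] If $\D$ is smooth and $\alpha>2$, or $\D$ is binary and $\alpha>1$, then w.h.p.\ $\delta=r$. Hence $\delta-\kappa=t(\alpha)$ for regular $\alpha$.
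\item[(ii)] If $\D$ is smooth and $1.31\le\alpha<2$, then w.h.p.\ $\delta=m$, while $r-O(1)\le\kappa\le r$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first show that w.h.p.\ no envy-free allocation of a subset of the goods has a bundle of more than $q$ goods. By Hoeffding's inequality and a union bound, w.h.p.\ every set of $q+1$ goods is worth more than $q$ to at least $p_qn/2$ agents. So if one bundle has more than $q$ goods, envy-freeness forces at least $p_qn/2$ bundles to have more than $q$ goods. Since $k^*,w^*=O(\log n)$ and $n-r=\Omega(n)$, this contradicts Lemma~\ref{lem:rich}.

(i) The claim above gives $\delta\ge r$. Proposition~\ref{prop:divisible}, or its binary version, gives $\delta\le r$.

(ii) Here $q=1$, so every bundle has at most one good. All values are positive almost surely. Thus, if one bundle is nonempty, envy-freeness forces all of them to be nonempty. Proposition~\ref{prop:house} excludes this, so $\delta=m$. The lower bound on $\kappa$ follows from Remark~\ref{rem:psi} and Lemma~\ref{lem:lower}.

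For the upper bound, give each good that is somebody's favorite to the first agent whose favorite it is. The favorites are independent and uniform. By the bounded differences inequality, the number of agents served is w.h.p.
\[
h=\big(\alpha(1-e^{-1/\alpha})+o(1)\big)n .
\]
Each of the other agents, in turn, takes two remaining goods worth at least $1/2$ to it. At least $m+h-2n$ goods remain throughout. This is $\Omega(n)$, because $\alpha(2-e^{-1/\alpha})$ is increasing and exceeds $2$ at $\alpha=1.31$.

To see that suitable goods exist, let $\eta=\Pr[X\ge1/2]/2$. Condition on all favorites and their $U$-values, which w.h.p.\ all exceed $1-\eta$. When an agent's turn comes, each remaining good is independently worth at least $1/2$ to it with probability at least $\eta$. So the agent fails with probability $e^{-\Omega(n)}$.

Allocate the leftover goods arbitrarily. Each agent reveals the first good it received and hides the rest, so $m-n=r$ goods are hidden. Every visible bundle is a single good, and every agent owns its favorite good or has value at least $1$. Hence nobody is envious.
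\end{proof}

\section{Future Work}\label{sec:future}

Three parameter ranges remain open. For distributions without a top atom and $1\le\alpha<2$, we do not know the exact value of $\kappa$. For $\alpha<1.31$ we do not even know its leading term, since collisions among favorite goods then matter. At non-regular $\alpha$, the answer can depend on lower-order terms in $m$. Theorem~\ref{thm:transition} also leaves out the critical window and remainders very close to $n$. Beyond these, it would be interesting to treat values that are correlated across agents, and to compare hiding with sharing goods.

\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:pick}}

Condition on any initial segment of the picks and on their $U$-values. A pick of $g$ by agent $i$ says exactly that $U_{i,g'}<U_{i,g}$ for every other good $g'$ available at that time. Each such constraint is an upper bound on a single unrevealed variable. The unrevealed variables therefore remain independent, and each is uniform on an interval $[0,b]$ with $b\le1$. This proves (b).

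For (a), let $u$ be the $U$-value of the previous pick of agent $i$, with $u=1$ before its first pick. Every good that is available now was also available then. So the agent's $U$-values for the remaining goods are independent and uniform on $[0,u]$. There are at least $s$ of them, and their maximum is below $u-x/d$ with probability at most $e^{-xs/d}$. A union bound over the at most $d$ picks proves (a). \qed

\subsection{Proof of Lemma~\ref{lem:equal}}

Let $y_i=Q(u_i)$, so that $v_i(P_i)\ge qy_i$.

Suppose first that $\D$ has a top atom. Then $Q(u)=1$ whenever $u>1-\Pr[X=1]$. By Lemma~\ref{lem:pick}(a), with probability $1-e^{-\Omega(n)}$ all $y_i$ equal $1$, and then $v_i(P_i)=q\ge v_i(P_j)$ for all $i,j$. There are at most $n^2$ pairs, so both claims follow.

Now suppose that $\D$ has no top atom and $q\ge2$. Define
\[
H(u)=\Pr\big[X>1-q(1-Q(u))\big].
\]
The function $H$ is nonincreasing, and $H(u)\to0$ as $u\to1$. Suppose that $v_i(P_j)>qy_i$ for some $j\ne i$. Then some good $g\in P_j$ is worth more than $y_i$ to agent $i$, so $U_{i,g}>u_i$. Moreover, each of the other goods in $P_j$ is worth more than $1-q(1-y_i)$. By Lemma~\ref{lem:pick}(b), the conditional probability of this is at most
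\[
q(1-u_i)H(u_i)^{q-1}\le q(1-u_i)H(u_i).
\]
Put $R_i=n(1-u_i)$. For every constant $C$, the expected number of agents $j$ with $v_i(P_j)>v_i(P_i)$ is at most
\[
q\,\E[R_iH(u_i)]\le q\,C\,H(1-C/n)+q\,\E\big[R_i\mathbf 1[R_i>C]\big].
\]
The first term tends to $0$ as $n\to\infty$. By Lemma~\ref{lem:pick}(a), $R_i$ has an exponential tail, uniformly in $i$ and $n$. So the second term is arbitrarily small for large $C$. Summing over $i$ gives $o(n)$. \qed

\subsection{Proof of Proposition~\ref{prop:explicit}}

For integers $z\ge0$, let $a(z)=\Pr[\Sigma_{q+z}\le q]$. Thus $a(0)=1$ and $a(1)=1-p_q$. Since $\max\{q,\nu(Z_e)\}\ge q+\mathbf 1[Z_e>q]$, we have
\[
\Psi(e)\ge q+1-\prod_ja(e_j).
\]
For uniform or binary $\D$, equality holds when every $e_j$ is $1$. It therefore suffices to show that $a(z+1)\le(1-p_q)\,a(z)$ for all $z\ge0$.

Let $f_k$ be the density of $\Sigma_k$ in the uniform case and its mass function in the binary case. In both cases $f_q$ is log-concave. So for each $y\ge0$, the ratio $f_q(x-y)/f_q(x)$ is nondecreasing in $x$ on the set where $f_q(x)>0$. The same is then true of
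\[
\frac{f_{q+z}(x)}{f_q(x)}=\E\left[\frac{f_q(x-\Sigma_z)}{f_q(x)}\right].
\]
Consequently $\Sigma_{q+z}$, conditioned on being at most $q$, stochastically dominates $\Sigma_q$. The function $G(x)=\Pr[X\le q-x]$ is nonincreasing, so
\[
\frac{a(z+1)}{a(z)}=\E\big[G(\Sigma_{q+z})\,\big|\,\Sigma_{q+z}\le q\big]\le\E[G(\Sigma_q)]=1-p_q .
\]
This proves the formula for $\psi$, and solving $\psi(t)<\alpha<\psi(t+1)$ gives the formula for $t(\alpha)$. Finally, $p_q$ is the volume of a $(q+1)$-dimensional unit simplex in the uniform case, and the probability of $q+1$ ones in the binary case. \qed

\end{document}
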